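\documentclass{elsart}

\begin{document}
\begin{frontmatter}

\title{Causal multifractal cascade with an exact energy budget in $d{+}1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous spacetime cascade models of the turbulent energy dissipation conserve energy only in the ensemble mean. We show that this is unavoidable if the logarithm of the field is infinitely divisible on spacetime, and we construct a causal Markov cascade which overcomes the obstruction. Its multipliers are coupled to bounded local reservoirs, so that an energy budget holds in every realization. For any dimension and any infinitely divisible generator with finite positive moments, its equal-time law is still exactly that of the continuous homogeneous cascade. In an explicit range of orders, the multi-time correlators at a probe obey the same power laws. The spacetime dissipation has a non-degenerate limit at infinite Reynolds number, with all moments finite.
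\end{abstract}

\end{frontmatter}

Intermittent positive fields with long-range correlations are often described as products of random multipliers, one for each scale. The prototype is the energy dissipation $\varepsilon$ of fully developed turbulence \cite{FRI95}, where the product represents the transfer of energy from the integral length $L$ to the dissipation length $\eta$. No energy is lost on the way, so the multipliers must be constrained. The constraint may be imposed in each realization, as in microcanonical cascades on a tree, or only in the mean, as in canonical ones \cite{MAN74,MEN87}.

The continuous homogeneous cascades of Refs.~\cite{SCH01,BAR02,BAC03,CHA06,RHO10} are canonical. Schmiegel, Cleve, Eggers, Pearson and Greiner \cite{SCH04} gave such a cascade a causal time dependence by integrating stable white noise over a cone in $1{+}1$ dimensions. They obtained exact power laws for the equal-time correlators, which describe wind-tunnel data well, and an approximate power law in time. Other cones and generators were treated in \cite{SCH05,HED13}, and a related causal model goes back to \cite{MAR96}. Recently, Ruffenach and Chevillard \cite{RUF26} proposed a spacetime Gaussian multiplicative chaos and compared it with Navier-Stokes simulations. In all these models, $\ln\varepsilon$ is an infinitely divisible field on spacetime.

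Dynamical cascades which do keep account of the energy have been formulated on discrete trees \cite{EGG92,ZIR26}. Their stationary laws are not known explicitly, and their anomalous exponents come from simulations or approximations. Letting the multipliers react to the local state can moreover change the equal-time exponents \cite{BEN03}. We know of no model which combines the exact statistics of the first family with the energy balance of the second.

In this Letter we provide one. The balance in question is
\begin{equation}
\label{budget}
 \partial_t e+\nabla\cdot{\bf F}=\Pi-\varepsilon ,
\end{equation}
understood in the weak sense. Here $\Pi$ is the energy input, $e$ the density of energy stored in the cascade, and ${\bf F}$ a spatial energy current. We prove the following.

(i) No log-infinitely divisible spacetime cascade with finite variance satisfies (\ref{budget}) with stationary, short-range correlated $e$ and ${\bf F}$.

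(ii) For every dimension $d$ and every generator there is a stationary, homogeneous, isotropic Markov cascade which satisfies (\ref{budget}) in each realization, scale by scale, with $e$ non-negative and bounded uniformly in $\eta$. Its equal-time law is exactly that of the canonical cascade, and for $d=1$ it includes that of \cite{SCH04}.

(iii) Its multi-time correlators obey the explicit estimate (\ref{frozen}). In a mean flow, this gives the temporal power law of \cite{SCH04} and its extension to any number of times.

(iv) Its spacetime averages obey the deterministic bounds (\ref{sure}). They therefore neither degenerate nor acquire divergent moments as $\eta\to0$.

We begin with the obstruction (i). Let $\varepsilon=\Pi W$. The input $\Pi\geq0$ has mean $\bar\varepsilon>0$ and may be constant. The total multiplier $W>0$ has mean one, is not constant, and is independent of $\Pi$. Both fields are stationary on spacetime and mean-square continuous, and the finite-dimensional distributions of $\ln W$ are infinitely divisible. This covers the models of \cite{SCH04,SCH05,HED13,MAR96,RUF26} at finite cutoff, whenever their variance is finite. Suppose that (\ref{budget}) holds with stationary $e$ and ${\bf F}$ whose equal-time covariances are bounded and integrable over space.

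For a spacetime lag $h$ put $\chi(h)=\ln\langle W(0)W(h)\rangle$. This function is continuous, and $\chi(0)>0$. At any finite set of points, the exponential of the $p$-th convolution root of $\ln W$ has covariance $\exp(\chi/p)-1$. Multiplying by $p$ and letting $p\to\infty$ shows that $\chi$ is positive semidefinite. If $C_\Pi$ is the covariance of $\Pi$, then that of $\Pi-\varepsilon$ is
\begin{equation}
 (\bar\varepsilon^2+C_\Pi)\left(\chi+\frac{\chi^2}{2}+\frac{\chi^3}{6}+\cdots\right).
\end{equation}
By Schur's product theorem, each term of the expanded product is positive semidefinite. We keep only $\bar\varepsilon^2\chi^2/2$, a device familiar from the chaos expansion of Gaussian functionals. Take a smooth, compactly supported, non-zero $\varphi\geq0$, and set $\psi(x,t)=\varphi(x/\rho){\bf 1}_{[0,T]}(t)$ and $X=\int\psi\,(\Pi-\varepsilon)$. Then, for large $\rho$ and $T$,
\begin{equation}
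\label{lower}
 {\rm Var}\,X\geq\frac{\bar\varepsilon^2}{2}\int\!\!\int\psi(h)\psi(h')\chi^2(h-h')\,dh\,dh'\geq c\,\rho^dT .
\end{equation}
Here and below, $c$ and $C$ denote positive constants. On the other hand, (\ref{budget}) gives
\begin{equation}
 X=\int\varphi(x/\rho)\,[e(x,T)-e(x,0)]\,dx-\int\nabla\psi\cdot{\bf F}\,dx\,dt .
\end{equation}
The two terms have standard deviations $O(\rho^{d/2})$ and $O(T\rho^{d/2-1})$. For $T\propto\rho\to\infty$ we get ${\rm Var}\,X=O(\rho^d)$, contradicting (\ref{lower}). In a periodic box the same argument applies with $\varphi=1$ and $T\to\infty$. This proves (i). In the terminology of \cite{LAC25}, a budget makes $\Pi-\varepsilon$ hyperuniform on spacetime, and infinite divisibility forbids this.

We therefore keep infinite divisibility at equal times only. The static cascade to be reproduced is the standard one \cite{BAR02,BAC03,CHA06}. An eddy $(y,s)$, with $y\in{\bf R}^d$ and depth $-1\leq s<\ln(L/\eta)$, is the open ball $B$ with centre $y$ and diameter $\ell(s)=L\min\{1,\exp(-s)\}$. On the set of eddies we take the measure $m=dy\,ds/|B|$ and an independently scattered, infinitely divisible random measure $\Gamma$ with
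\begin{equation}
 \langle\exp\{n\Gamma(A)\}\rangle=\exp\{\tau(n)\,m(A)\},\qquad \tau(1)=0 .
\end{equation}
The generator is arbitrary, provided that $\tau(n)$ is finite for $n\geq0$. Since $\tau$ is convex and $\tau(0)=0$, it is non-negative and non-decreasing for $n\geq1$. If $A(x)$ is the set of eddies covering $x$, the static field is
\begin{equation}
\label{static}
 \varepsilon(x)=\bar\varepsilon\exp\Gamma(A(x)).
\end{equation}
In Ref.~\cite{SCH04}, noise of age $u$ acts on an interval of length $\ell=2g(u)$, and the cone $g$ is chosen such that $du\propto d\ell/\ell^2$. Its equal-time law is thus (\ref{static}) with $d=1$ and $\tau(n)\propto n^\alpha-n$. The range $s<0$ corresponds to the flat end of that cone, tuned for exact scaling.

To set up the dynamics, we group the eddies into cells. For simplicity let $L/\eta=2^J$ with $J\geq1$, and put $l_j=2^{-j}L$. Layer $j=0,\dots,J-1$ consists of the depths $j\ln2\leq s<(j+1)\ln2$, with $s<0$ added to layer $0$. A cell is the set of eddies of layer $j$ whose centres lie in one cube of the lattice of spacing $l_j$. These eddies lie inside the concentric box $D$ of side $2l_j$, and we label the cell by $D$.

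Sort the cubes of each layer into $2^d$ classes according to the parities of their lattice coordinates. The boxes of one class then tile space. We call a class a \emph{stage}, and number the stages $k=1,\dots,K=2^dJ$ from large to small scales.

The noise $\omega_D$ in a cell has a law $P_D$. It defines the multiplier field $W_D(x,\omega_D)=\exp\Gamma(\mbox{cell}\cap A(x))$, of which we fix a jointly measurable version. This field has mean one at each $x$, and it equals one outside $D$. Given the noises at time $t$, the energy fluxes are
\begin{equation}
\label{flux}
 \Pi_0=\bar\varepsilon,\qquad
 \Pi_k(x,t)=\Pi_{k-1}(x,t)\,W_D(x,\omega_D(t)),\qquad
 \varepsilon=\Pi_K ,
\end{equation}
where $D$ is the box of stage $k$ which contains $x$. If the noises are independent with laws $P_D$, then $\varepsilon$ has exactly the law (\ref{static}).

Each cell also carries a reservoir with content $E_D\in[0,Q_D]$. In layer $j$ its capacity is
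\begin{equation}
 Q_D=e_0\,|D|\,(l_j/L)^z ,
\end{equation}
with free parameters $e_0>0$ and $z>0$. The reservoir absorbs the difference between incoming and outgoing flux:
\begin{equation}
\label{rate}
 \frac{dE_D}{dt}=v_D(\omega_D(t),t),\qquad
 v_D(\omega,t)=\int_D\Pi_{k-1}(x,t)\,[1-W_D(x,\omega)]\,dx .
\end{equation}
Whatever the incoming flux, $\int v_D\,dP_D=0$. The positive and negative parts $v_D^\pm$ therefore have the same integral $Z$. The noise $\omega_D$ stays fixed until the reservoir becomes full or empty. It is then redrawn from
\begin{equation}
\label{redraw}
 \frac{v_D^-(\omega,t)}{Z}\,P_D(d\omega)\quad\mbox{if full},\qquad
 \frac{v_D^+(\omega,t)}{Z}\,P_D(d\omega)\quad\mbox{if empty}.
\end{equation}
This rule is adapted from the Knudsen law of diffuse reflection in kinetic theory \cite{COM09}, with the reservoir content as position and $v_D$ as velocity. It involves only the present state and fresh random numbers, so the dynamics is causal and Markovian.

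Let $\pi_D$ be the product of $P_D$ and the uniform law on $[0,Q_D]$. We show that the process exists for all times and leaves $\prod_D\pi_D$ invariant.

First consider one cell with a time-independent $v$, and drop the index $D$. States with $v=0$ do not move, so we may assume $Z>0$. The other states give an alternating renewal process of filling and emptying runs. The noise of a run has law $v^\pm P/Z$, and the run lasts for a time $Q/|v|$. The mean cycle length $Q\,P(v\neq0)/Z$ is positive and finite, so there is no explosion. In the stationary version of a renewal process, the run in progress is weighted by its duration, and its elapsed fraction is uniform and independent of the run \cite{ASM03}. The weighted law of the noise is proportional to
\begin{equation}
\label{cancel}
 \frac{Q}{|v(\omega)|}\;\frac{|v(\omega)|}{Z}\,P(d\omega)=\frac{Q}{Z}\,P(d\omega)
 \qquad\mbox{on }\{v\neq0\},
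\end{equation}
and the elapsed fraction is $E/Q$ or $1-E/Q$. Hence $\pi$ is invariant. It is the same law for every integrable $v$ of mean zero, so it is also preserved when $v$ is piecewise constant in time.

Now start all cells independently from $\pi_D$, and let ${\cal H}_k$ denote the entire history of the stages up to $k$. We claim the following.

\begin{quote}
$(*)$ Given ${\cal H}_{k-1}$, the cells of stage $k$ evolve independently. Each is redrawn finitely often in finite time, and each has the law $\pi_D$ at every $t\geq0$.
\end{quote}

Assume this for the earlier stages. A box $D$ of stage $k$ meets only finitely many earlier boxes, so $\Pi_{k-1}$ is piecewise constant in time on $D$. It is integrable over $D$ at all rational times, almost surely, and hence on every piece. Given ${\cal H}_{k-1}$, the functions $v_D$ are thus prescribed, piecewise constant and of mean zero. Each cell uses its own random numbers, so the single-cell result gives $(*)$.

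By $(*)$, the state has the law $\prod_D\pi_D$ at every time. The process is therefore stationary, and \emph{its equal-time law is exactly} (\ref{static}). The cells leave no trace in this law. To make the full spacetime law homogeneous and isotropic as well, we place the nested lattices once and for all with a uniform shift modulo $2L$ and a uniform rotation.

For the budget, put $e_k=E_D/|D|$ on each box of stage $k$. Let $f=\Pi_{k-1}-\Pi_k$, and let $\bar f$ be its average over $D$. By (\ref{rate}), $\partial_te_k=\bar f$. Define ${\bf F}_k=\nabla\Phi$, where $\Phi$ solves the Neumann problem $\Delta\Phi=f-\bar f$ in $D$. No current crosses the box boundaries, and so
\begin{equation}
\label{stage}
 \partial_te_k+\nabla\cdot{\bf F}_k=\Pi_{k-1}-\Pi_k
\end{equation}
holds throughout space in each realization. Summation over $k$ gives (\ref{budget}) with $\Pi=\bar\varepsilon$ and
\begin{equation}
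 0\leq e\leq b\,e_0,\qquad b=\frac{2^d}{1-2^{-z}} .
\end{equation}
Energy at scale $l_j$ is moved only within boxes of side $2l_j$. The mean energy stored there is proportional to $l_j^{\,z}$, which for $z=2/3$ is Kolmogorov's law.

The fields $e$ and ${\bf F}$ also meet the hypotheses of (i). The Poincar\'e inequality gives $\|{\bf F}_k\|_{L^2(D)}\leq Cl_j\|f\|_{L^2(D)}$, so the variances are finite. Given the lattices, both fields have constant means and depend only on the state within a distance $O(L)$. Their equal-time covariances thus have finite range. This completes the proof of (ii).

We turn to the correlators
\begin{equation}
 R(\{x_a,t_a\})=\frac{\langle\prod_a\varepsilon^{n_a}(x_a,t_a)\rangle}
                     {\prod_a\langle\varepsilon^{n_a}\rangle},
 \qquad n_a>0,\quad N=\sum_an_a .
\end{equation}
At equal times they follow from the overlap calculation of \cite{SCH04}, which we recall. Let the points be ordered along a line, and put $N_{ab}=n_a+\dots+n_b$, with empty sums equal to zero. Define
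\begin{equation}
 \xi_{ab}=\tau(N_{ab})-\tau(N_{a+1,b})-\tau(N_{a,b-1})+\tau(N_{a+1,b-1}).
\end{equation}
An eddy covers a consecutive run of points, say from $p$ to $q$. Its contribution to $\ln R$ is $\tau(N_{pq})-\sum_{p\leq a\leq q}\tau(n_a)$, which telescopes to $\sum_{p\leq a<b\leq q}\xi_{ab}$. Integration over the eddies gives
\begin{equation}
 \ln R=\sum_{a<b}\xi_{ab}\,V(|x_b-x_a|),\qquad
 V(r)=\kappa(r/L)+\int_{r/L}^1\kappa(u)\,\frac{du}{u},
\end{equation}
for distances between $\eta$ and $L$. Here $\kappa(u)$ is the overlap fraction of two equal balls whose centres are $u$ diameters apart. For $d=1$ we have $\kappa=1-u$, so that
\begin{equation}
\label{npoint}
 R=\prod_{a<b}\left(\frac{L}{|x_b-x_a|}\right)^{\xi_{ab}} .
\end{equation}
For two and three points, these are the exactly scaling forms of Eqs.~(10) and (12) of \cite{SCH04}. The comparison with data made there consequently carries over without any new fit. For general $d$, the expansion $\kappa=1-cu+O(u^3)$ gives $V=\ln(L/r)+\mbox{const}+O((r/L)^3)$. The same power laws then hold on every line, up to a constant factor and a cubic correction.

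At unequal times the overlap argument no longer applies, since each cell reacts to the earlier ones. Let $N\geq1$. Suppose that all mutual distances lie between $r$ and $\lambda r$, with $\eta\leq r\leq L$, and that all times lie in an interval $I$ of length $\Delta t$. With $T_0=e_0/\bar\varepsilon$, we claim that for every $0<\beta\leq1$,
\begin{equation}
\label{frozen}
 \left|\frac{R(\{x_a,t_a\})}{R(\{x_a,0\})}-1\right|\leq C\,\Theta,\qquad
 \Theta=\left(\frac{\Delta t}{T_0}\right)^{\beta}
 \left(\frac{L}{r}\right)^{\beta z+\tau(N+\beta)-\tau(N)} .
\end{equation}
The constant depends only on $d,\tau,z,\beta,\lambda$ and the orders $n_a$. In particular, it does not depend on $\eta$.

It suffices to prove (\ref{frozen}) for a fixed placement of the lattices, since the equal-time moments do not depend on the placement. Write $\Pi_{(i)}=\Pi_{2^di}$ for the flux entering layer $i$. For $i\geq1$,
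\begin{equation}
\label{moments}
 \langle\Pi_{(i)}^n\rangle=\bar\varepsilon^{\,n}\exp\{\tau(n)[1+\ln(L/l_i)]\}.
\end{equation}
Let $j$ be the smallest index with $2\sqrt d\,l_j<r$, or $j=J$ if that is smaller. Then $j\geq1$ and $r/(4\sqrt d)\leq l_j\leq r$. No box in a layer $i\geq j$ contains two of the points. Using $(*)$, we average over these stages one at a time, starting from the last. Each gives the same factor in the numerator and the denominator of $R$, whatever the times $t_a$. We may therefore replace $\varepsilon$ by $Y=\Pi_{(j)}$.

Among the remaining eddies, those which cover some but not all of the points have measure at most $C\int_{-1}^{j\ln2}[\lambda r/\ell(s)]\,ds\leq C$. Since $\tau$ is bounded on $[0,N]$, it follows that
\begin{equation}
\label{denominator}
 \Big\langle\prod_aY^{n_a}(x_a,0)\Big\rangle\geq c\,\langle Y^N\rangle .
\end{equation}

Let ${\cal A}$ consist of the cells in layers $i<j$ whose boxes contain one of the points. Close this set by repeatedly adding each cell whose box meets that of a member from a later stage. Any chain of such additions takes at most $2^d$ steps per layer. The members in layer $i$ therefore lie within a distance $Cl_i$ of $x_1$, and their number is bounded independently of $i$.

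Let $H$ be the event that some member of ${\cal A}$ is redrawn during $I$. Outside $H$, each $Y(x_a,\cdot)$ is constant on $I$. By stationarity and H\"older's inequality with exponents $N/n_a$,
\begin{equation}
\label{difference}
 \Big|\Big\langle\prod_aY^{n_a}(x_a,t_a)\Big\rangle
      -\Big\langle\prod_aY^{n_a}(x_a,0)\Big\rangle\Big|
 \leq2\sup_{a,\;u\in I}\langle{\bf 1}_H\,Y^N(x_a,u)\rangle .
\end{equation}
Fix $u\in I$. On $H$, consider the redraw in ${\cal A}$ which is closest in time to $u$, whether earlier or later. Between that moment and $u$, all rates $v_D$ with $D\in{\cal A}$ are constant, because ${\cal A}$ is closed. Hence some $E_D(u)$ lies within $|v_D|\Delta t$ of $0$ or $Q_D$, with $v_D$ evaluated at time $u$. The contents at time $u$ are uniform and independent of the noises at that time. Given these noises, $H$ thus has probability at most
\begin{equation}
\label{probability}
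 \min\Big\{1,\sum_{D\in{\cal A}}\frac{2|v_D|\Delta t}{Q_D}\Big\}
 \leq\sum_{D\in{\cal A}}\left(\frac{2|v_D|\Delta t}{Q_D}\right)^{\beta}.
\end{equation}

For a cell of stage $k$ in layer $i$ we have $|v_D|\leq\int_D(\Pi_{k-1}+\Pi_k)$. Minkowski's inequality and $\tau(N+\beta)\geq0$ then give $\|v_D\|_{N+\beta}\leq2|D|\,\|\Pi_{(i+1)}\|_{N+\beta}$, where the norms refer to the ensemble average. At equal times, the later layers are independent of $v_D$ and $\Pi_{(i+1)}$. A second use of H\"older's inequality yields
\begin{equation}
\label{cellbound}
 \langle Y^N|v_D|^\beta\rangle\leq(2|D|)^\beta\,
 \frac{\langle\Pi_{(i+1)}^{N+\beta}\rangle}{\langle\Pi_{(i+1)}^{N}\rangle}\,
 \langle Y^N\rangle .
\end{equation}
Combining (\ref{moments}), (\ref{probability}) and (\ref{cellbound}), we obtain
\begin{equation}
 \frac{\langle{\bf 1}_HY^N\rangle}{\langle Y^N\rangle}
 \leq C\left(\frac{\Delta t}{T_0}\right)^{\beta}
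 \sum_{i<j}\left(\frac{L}{l_i}\right)^{\beta z+\tau(N+\beta)-\tau(N)}
 \leq C\,\Theta ,
\end{equation}
since the geometric sum has a positive exponent. Together with (\ref{denominator}) and (\ref{difference}), this proves (\ref{frozen}).

Now let a mean flow ${\bf U}$ of speed $U$ carry the cascade past a probe, which records $\varepsilon(-{\bf U}t,t)$. Take sampling times whose mutual lags lie between $\Delta t/\lambda$ and $\Delta t$, with $\eta\leq U\Delta t/\lambda\leq L$. By (\ref{frozen}), the recorded correlator equals the equal-time one at the separations $U|t_b-t_a|$, up to a relative error
\begin{equation}
\label{taylor}
 C\left(\frac{L}{UT_0}\right)^{\beta}\left(\frac{U\Delta t}{L}\right)^{\delta},
 \qquad \delta=\beta(1-z)-\tau(N+\beta)+\tau(N).
\end{equation}
If $\tau'(N)<1-z$, then $\delta>0$ for small $\beta$, and the error vanishes at small lags, uniformly in $\eta$. For $d=1$ and two times, the leading term is $(L/U\Delta t)^{\xi_{12}}$. This is the temporal law, Eq.~(11), of \cite{SCH04}, with correlation time $L/U$. For more times it is (\ref{npoint}). This proves (iii).

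The values $\tau(2)=0.184$ and $\alpha=1.80$ of \cite{SCH04} give $\tau'(2)\approx0.26$ and $\tau'(3)\approx0.41$. The choice $z=2/3$ thus covers $N=2$, and $z=1/2$ covers $N=3$ as well. At fixed $L/\eta$, the error (\ref{taylor}) vanishes at every order as $L/(UT_0)\to0$, which is the usual weak-fluctuation limit of Taylor's hypothesis.

Conservation has its strongest effect on coarse-grained quantities. Let $\varphi\propto\exp(-|x-x_0|/r)$ have unit integral. For a field $f$, write $[f]=T^{-1}\int_{t_0}^{t_0+T}dt\int\varphi f\,dx$. On a box of stage $k$ in layer $i$, the spacetime integrals of $\Pi_k$ and $\Pi_{k-1}$ differ by at most $Q_D$, and $\varphi$ varies by at most the factor $\exp(2\sqrt d\,l_i/r)$. The boxes tile space and the fluxes are positive, so
\begin{equation}
 [\Pi_k]\leq\exp\left(\frac{2\sqrt d\,l_i}{r}\right)
 \left([\Pi_{k-1}]+\frac{e_0}{T}\left(\frac{l_i}{L}\right)^z\right).
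\end{equation}
The same inequality holds with $k$ and $k-1$ interchanged. Iterating over all layers $i\geq j$ gives
\begin{equation}
\label{sure}
 \frac{[\Pi_{(j)}]}{G_j}-\frac{b\,e_0}{T}\left(\frac{l_j}{L}\right)^z
 \leq[\varepsilon]\leq
 G_j\left([\Pi_{(j)}]+\frac{b\,e_0}{T}\left(\frac{l_j}{L}\right)^z\right),
\end{equation}
with $G_j=\exp(2^{d+2}\sqrt d\,l_j/r)$. These bounds hold in each realization and for every $\eta$. They tie the local dissipation to the local flux, as refined similarity presumes. For $j=0$ we have $[\Pi_{(0)}]=\bar\varepsilon$, and both bounds are non-random.

Adding layers does not affect the earlier ones, so all $\Pi_k$ can be realized together. Let $\psi$ be continuous with compact support in spacetime. By $(*)$, the sequence $\int\psi\,\Pi_k$ is a martingale with respect to ${\cal H}_k$. By (\ref{sure}), applied with the cascade stopped at stage $k$, it is bounded by a constant. It therefore converges almost surely and in every $L^p$ with $p<\infty$. Applying this to a countable dense set of functions $\psi$, we find that $\varepsilon\,dx\,dt$ converges almost surely, as $\eta\to0$, to a random measure with mean $\bar\varepsilon\,dx\,dt$. The mass of each bounded region has a non-random upper bound. This proves (iv).

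No condition on the strength of the intermittency was needed. By contrast, the static cascade in $d=1$ vanishes in the limit if $\tau'(1)>1$. When it survives, its moments of order $n>1$ diverge if $\tau(n)>n-1$ \cite{BAC03,BAR14}. Each single time slice of the present model shares these properties, but integration over any time interval removes them.

For a class of compound Poisson generators, (ii) can also be achieved without a lattice or discrete layers. We work in a periodic box of side at least $2L$. Let $w>0$ be non-decreasing on $[0,1)$, with unit integral and all moments finite, and let
\begin{equation}
\label{poisson}
 \tau(n)=\nu\int_0^1[w(\phi)^n-1]\,d\phi .
\end{equation}
Scatter Poisson points $(y,s,\sigma)$ with intensity $\nu\,m\otimes d\sigma$, where $\sigma\in{\bf R}$. Assign to each the phase
\begin{equation}
 \phi(t)=\theta(y,s,t)-\sigma,\qquad
 \theta(y,s,t)=\frac{1}{Q(s)}\int_0^tdt'\int_B\Pi_{s-}(x,t')\,dx ,
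\end{equation}
where $Q(s)=e_0|B|(\ell(s)/L)^z$. The eddy is alive while $0\leq\phi<1$, and it then multiplies the flux in $B$ by $w(\phi)$. Its input $\Pi_{s-}$ is $\bar\varepsilon$ times the factors of all living eddies of smaller depth.

A living eddy stores the energy $Q(s)\int_0^\phi(1-w)\,d\phi'$. This amount is non-negative and vanishes at birth and at death. Its time derivative is $\int_B\Pi_{s-}(1-w)\,dx$, so (\ref{stage}) holds eddy by eddy, with the Neumann problem posed in $B$. The stored energy per unit volume is now bounded in the mean, uniformly in $\eta$, rather than pointwise.

By this budget, the total energy passing any depth up to time $t$ is at most the injected energy plus that stored initially. This bounds all the clocks $\theta$. Only finitely many points can therefore come alive by time $t$, and their motion is constructed in order of increasing $s$. Since $\theta(y,s,t)$ depends only on points of smaller depth, the shift $\sigma\mapsto\sigma-\theta(y,s,t)$ is predictable in $s$. It preserves $d\sigma$, so the shifted points have the original deterministic compensator and are again Poisson \cite[Theorem II.4.8]{JAC03}. They also evolve by the same rule. The process is thus stationary and homogeneous, and its equal-time law is the periodic version of (\ref{static}) with generator (\ref{poisson}).

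The mechanism is akin to the insensitivity of infinite-server queues. Any prescribed generator $\tau$ can be approached in this way. If $w$ is the quantile function of $\exp\Gamma(A)$ with $m(A)=1/\nu$, the exponents are $\nu[\exp(\tau(n)/\nu)-1]$, and they tend to $\tau(n)$ as $\nu\to\infty$.

Canonical multifractal statistics at each instant are thus compatible with exact local conservation of energy, provided that infinite divisibility in time is given up. Several questions remain open. The temporal power laws were derived only for the cell model in a mean flow, and uniformity in the Reynolds number was shown only for $\tau'(N)<1-z$. We have not computed the autocorrelation at a point moving with the flow. The stored energy is not intermittent, so a cell turns over at a rate proportional to the incoming flux rather than to its cube root. Whether Kolmogorov's local turnover time can be combined with both an exact budget and an exact equal-time law is, to our knowledge, unknown.

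\end{document}
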